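\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Pair Correlations of $(t,d)$-Sequences can be Poissonian\\ in the Maximum Norm, but in no other $\ell^p$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofer and Kaltenb\"ock proved that Niederreiter and Halton sequences do not have Poissonian pair correlations in the maximum norm, and asked about $(t,d)$-sequences in general. We show that the answer depends on the norm. For $1\le p<\infty$ and every $d$, no $(t,d)$-sequence, digital or not, and no scrambled Halton sequence has Poissonian pair correlations in $\ell^p$. The case $d=1$ was conjectured by Larcher and Stockinger. For the maximum norm the corresponding statement is false: in every dimension $d\ge4$ we construct a $(t,d)$-sequence with Poissonian pair correlations.
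\end{abstract}

\section{Introduction}
For $\bm x\in\R^d$ and $1\le p\le\infty$, let $\|\bm x\|_p$ be the $\ell^p$-distance from $\bm x$ to $\Z^d$, and let $V_p$ be the volume of the unit ball of $\ell^p$. A sequence $(\bm x_n)_{n\ge0}$ in $[0,1)^d$ has \emph{Poissonian pair correlations in $\ell^p$} if, for all $s>0$,
\[
\lim_{N\to\infty}\frac1N\#\Big\{0\le n\ne n'<N:\ \|\bm x_n-\bm x_{n'}\|_p\le\frac{s}{N^{1/d}}\Big\}=V_ps^d .
\]
Independent uniform points have this property almost surely. For $d=1$ the value of $p$ plays no role, and the property implies uniform distribution \cite{ALP,GL}. In higher dimensions the case $p=\infty$ was introduced in \cite{HKLSU}. See \cite{St} for $p=2$ and \cite{Ma} for a more general setting.

The classical low-discrepancy sequences fail this test. Larcher and Stockinger \cite{LS} showed this for digital $(t,1)$-sequences and for all $(0,1)$-sequences, and conjectured it for all $(t,1)$-sequences. Hofer and Kaltenb\"ock \cite{HK} proved it for Niederreiter and Halton sequences in all dimensions, with $p=\infty$. They asked whether it extends to $(t,d)$-sequences in general. Low discrepancy alone is no obstruction: Porath \cite{Po} recently found a one-dimensional low-discrepancy sequence with Poissonian pair correlations. Further random constructions are given in \cite{GUWW,SW,TZZ}. The question is therefore whether \emph{exact} equidistribution on elementary intervals is an obstruction.

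\subsection{The norms with $p<\infty$}
\textit{An elementary interval in bases $b_1,\dots,b_d\ge2$ is a box $\prod_l[a_lb_l^{-k_l},(a_l+1)b_l^{-k_l})\subseteq[0,1)^d$ with $a_l,k_l\in\N_0$. A sequence is a $(t,d)$-sequence in base $b$ if, for all $m\ge t$ and $k\ge0$, every elementary interval in bases $b,\dots,b$ of volume $b^{t-m}$ contains exactly $b^t$ of the points $\bm x_n$ with $kb^m\le n<(k+1)b^m$.}

\medskip
See \cite{Ni} for background. Every $(t,d)$-sequence satisfies
\begin{equation}\label{eq:br}
\big|\#\{n<N:\bm x_n\in I\}-N\vol(I)\big|\le C
\end{equation}
for all $N$ and all elementary intervals $I$, with $C=b^t$. A Halton sequence, with or without digit permutations, satisfies \eqref{eq:br} with $C=1$, because the indices of the points in $I$ form one residue class.

\begin{thm}\label{thm:neg}
Let $d\ge1$ and $1\le p<\infty$. A sequence satisfying \eqref{eq:br} in some bases $b_1,\dots,b_d$ does not have Poissonian pair correlations in $\ell^p$. This applies to all $(t,d)$-sequences and to all scrambled Halton sequences.
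\end{thm}

For $d=1$ this proves the conjecture of \cite{LS}.

\subsection{The maximum norm}
Our main result shows that the theorem of \cite{HK} does not extend to all $(t,d)$-sequences.

\begin{thm}\label{thm:pos}
For every $d\ge4$ there exist $t\in\N$ and a $(t,d)$-sequence in base $2$ which has Poissonian pair correlations in $\ell^\infty$.
\end{thm}

By Theorem~\ref{thm:neg}, this sequence is Poissonian in no other $\ell^p$-norm. We do not settle the maximum norm in dimensions $2$ and $3$.

In a large cube around a point of a randomly scrambled $(t,d)$-sequence, one neighbour is missing on average. We restore it by long-range correlations in diagonal directions. These are seen by the boundary of a cube, but by no large elementary interval. The errors that remain are moved to ever smaller distances, where they can be removed by coupling pairs of points. The building blocks are Faure's sequence \cite{Fa}, Owen's scrambling \cite{Ow} and the digitwise product of two sequences, familiar from constructions in composite bases \cite{Ni}. As in product constructions of Latin squares, we let the second factor depend on the point of the first.

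Section~\ref{sec:proofs} begins with the short proof of Theorem~\ref{thm:neg}. Theorem~\ref{thm:pos} is then reduced to four propositions, whose proofs fill the rest of that section. Section~\ref{sec:disc} lists open problems.

\section{Proofs}\label{sec:proofs}
The following tool rests on the classical relation between pair correlations and the number variance (cf.\ \cite{Ma}).

\begin{prop}\label{prop:tool}
Let $0\le\gamma<d/2$. Suppose that every box in $[0,1)^d$ with sides at most $SN^{-1/d}$ contains $N\vol+O(S^\gamma)$ of the first $N$ points, uniformly in $N$ and $S\ge1$. Then the sequence has Poissonian pair correlations in no $\ell^p$ with $1\le p<\infty$.
\end{prop}

\begin{proof}
Put $\bm y_n=N^{1/d}\bm x_n$, and let $P$ be the multiset $\{\bm y_n:n<N\}+N^{1/d}\Z^d$. A box with sides at most $S$ contains $\vol+O(S^\gamma(1+SN^{-1/d})^d)$ points of $P$. Let $\varphi(x)=\exp(-|x/L|^p)$, $\Phi(\bm x)=\prod_l\varphi(x_l)$ and
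\[
\Sigma_N(\Phi)=\frac1N\sum_{n<N}\sum_{\bm y\in P}\Phi(\bm y-\bm y_n).
\]
The function $\Phi$ depends only on the $\ell^p$-norm, and unit cubes contain $O(1)$ points of $P$. So Poissonian pair correlations would give $\Sigma_N(\Phi)\to1+\int\Phi$.

On the other hand, $\varphi(x)=\int_0^\infty(\lambda-|x|)_+\varphi''(\lambda)\,d\lambda$. The value of $\Sigma_N$ at $\prod_l(\lambda_l-|x_l|)_+$ is the mean square of the number of points in a randomly translated box with sides $\lambda_l$. This is $\prod_l\lambda_l^2$ plus the variance. Hence
\[
\limsup_{N\to\infty}\Big|\Sigma_N(\Phi)-\int\Phi\Big|\ll\int_{(0,\infty)^d}(1+\max_l\lambda_l)^{2\gamma}\prod_l|\varphi''(\lambda_l)|\,d\bm\lambda\ll L^{2\gamma-d}.
\]
For large $L$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Approximate a box with sides at most $SN^{-1/d}$ from inside and outside by boxes on $b_l$-adic grids of mesh $\asymp S^{-d}N^{-1/d}$. The volume changes by $O(1/N)$. Both new boxes are unions of $O(\log^d(2S))$ disjoint elementary intervals. By \eqref{eq:br}, Proposition~\ref{prop:tool} applies with $\gamma=1/4$.
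\end{proof}

\subsection{Reduction of Theorem \ref{thm:pos}}
From now on $d\ge4$, and distances are measured by $\|\cdot\|_\infty$.

A \emph{stream of rate $R$} assigns $R$ random points to every \emph{time} $n\in\N_0$, with uniform mean distribution at each time. It is \emph{balanced} if there is a $t$ such that almost surely, for all $m\ge t$, every dyadic block of $2^m$ times puts $R2^t$ points into every dyadic box of volume $2^{t-m}$. Finite unions of balanced streams are balanced. A balanced stream of rate $2^k$, listed in order of time, is a $(t+k,d)$-sequence in base $2$.

Let $Z(N,r)$ count the ordered pairs of points with times less than $N$ and distance at most $r$, the diagonal excluded. We consider it in the regime
\begin{equation}\label{eq:regime}
N=N_02^i,\qquad r=s2^{-i/d},\qquad N_0\in\N\text{ and }s>0\text{ fixed},\qquad i\to\infty .
\end{equation}
Write $n_k$ for the binary digits of $n$. A family $E=(E_k(r))_k$ is a \emph{profile} of the stream if, in this regime,
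\begin{equation}\label{eq:profile}
\E Z(N,r)=R^2N^2(2r)^d+\sum_{n<N}\Big(E_0(r)+\sum_{k\ge0}n_k2^{k+1}\big(2E_{k+1}(r)-E_k(r)\big)\Big)+o(N).
\end{equation}
Profiles of independent streams add. Suppose that the expected number of close pairs at times $n,n'$ depends only on the digitwise difference of $n$ and $n'$. Splitting $[0,n)$ into dyadic blocks then shows that a profile is given by
\begin{equation}\label{eq:Ei}
E_i(r)=4^{-i}\,\E Z(2^i,r)-R^2(2r)^d .
\end{equation}
The terms with $k<i$ cancel in \eqref{eq:profile}, so only large $i$ and small $r$ matter. We therefore ignore small $i$, and a function which is constant from $C2^{-i/d}$ up to a fixed positive bound is continued as a constant.

A function on $(0,\infty)$ is \emph{$w$-regular} if it is $C^1$ and, on each $[2^k,2^{k+1}]$, piecewise polynomial of degree at most $2d$ with knots in $2^{k-w}\Z$. By cubic interpolation on one knot interval, such a function can be \emph{cut} into two $w$-regular summands, one vanishing to the left of this interval and one to the right. The maximum on the interval grows by at most a constant factor.

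Let $T=(T_i)$ be a family of $w$-regular functions with $T_i(r)=0$ whenever $s=2^{i/d}r\ge2^w$. We call $T$ \emph{$w$-tame} if $|T_i(r)|\le2^wr^d$. Given a large number $R$, we call it \emph{$(w,\varepsilon)$-small} if
\[
|T_i(r)|\le\varepsilon\min\big(R^2r^d,\ R2^{-i}s^{1/3}\big).
\]
Finally put $S_i(r)=2^{-i}\chi_0(2^{\lfloor i/d\rfloor}r)$, where $\chi_0$ is a fixed regular function equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. For a stream of rate $R$, the term $-RS$ describes the missing neighbour.

\begin{prop}\label{prop:far}
There are $R_1$ and $w$ such that for every $M\in[0,2R_1]$ there is a balanced stream of rate $R_1$ with profile $(M-R_1)S+T$, where $T$ is $w$-tame.
\end{prop}

\begin{prop}\label{prop:mid}
For every $w$ there is a $w_0$, and then for every $\varepsilon>0$ a $w_1$, with the following property. For large $R$ and every $w$-tame $T$ there is a balanced stream of rate $R_2$ with profile $-R_2S+RT+T'+T''$. Here $T'$ is $(w_0,\varepsilon)$-small and $T''$ is $(w_1,o(1))$-small as $R\to\infty$, uniformly in $T$. The rate $R_2$ is $o(R)$ and does not depend on $T$.
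\end{prop}

\begin{prop}\label{prop:near}
There are $w_*$ and numbers $\varepsilon(w)>0$ with the following property. For large $R$, every integer $R'\in[R/10,R]$ and every $(w,\varepsilon(w))$-small $T'$, there is a balanced stream of rate $R'$ with profile $-R'S+R'T^*+T'$. Here $T^*$ is $w_*$-tame and depends only on $R'$.
\end{prop}

\begin{prop}\label{prop:conc}
Let a finite union of independent streams, constructed in the proofs of Propositions~\ref{prop:far}--\ref{prop:near}, have rate $R$ and profile $0$. Then there is a balanced stream of rate $R$ which almost surely satisfies $Z(N,r)=R^2N^2(2r)^d+o(N)$ in the regime \eqref{eq:regime}, for all $N_0$ and all rational $s$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $R$ be a large power of $2$ and $K=\lceil R/(2R_1)\rceil$. We take $K$ independent streams from Proposition~\ref{prop:far} with $M=R/K$, one from Proposition~\ref{prop:mid}, and two from Proposition~\ref{prop:near}. The last two have rates close to $R/4$, chosen to make the total rate $R$. The coefficients of $S$ then add up to $KM-R=0$.

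The tame terms from Propositions~\ref{prop:far} and~\ref{prop:near} add up to $-RT$, where $T$ is $w$-tame with $w$ independent of $R$. Use this $T$ in Proposition~\ref{prop:mid}, with $\varepsilon=\varepsilon(w_0)$. For large $R$ the two streams from Proposition~\ref{prop:near} can cancel $T'$ and $T''$. The total profile is $0$, so Proposition~\ref{prop:conc} applies.

Given $L$, every large number of points lies between $RN_02^i$ and $R(N_0+1)2^i$ for some $N_0\in[L,2L)$. Since $Z$ is monotone in both arguments, letting $L\to\infty$ gives Poissonian pair correlations.
\end{proof}

\subsection{Preliminaries on splines}
Let $b$ be the quadratic B-spline with knots $-2,-1,0,1$, so that $\sum_vb(t-v)=1$. The function $a(t)=b(t-1)-b(t)$ is odd. For finitely supported $\rho:\Z^d\to\R$ put $\hat\rho(\theta)=\sum_v\rho(v)\ee^{-\ii\theta\cdot v}$ and
\[
\cT\rho(t)=\sum_v\rho(v)\prod_{l=1}^da(t-v_l),\qquad
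\cG\rho(t)=\sum_v\rho(v)\prod_{l=1}^d\big(a(t-v_l)+a(t+v_l)\big).
\]
We call $\rho$ \emph{positive} if $\rho(-v)=\rho(v)$ and $\hat\rho>0$. Replacing $\rho(v)$ by $\rho(-v)$ turns $\cT\rho(t)$ into $(-1)^d\cT\rho(-t)$.

Let $B_\theta(t)=\sum_v\ee^{\ii\theta(v-1/2)}b(t-v)$. The weights $b(t-v)$ on the points $v-\frac12$ have mean $t$ and variance $\frac14$. Hence $B_\theta(t+1)=\ee^{\ii\theta}B_\theta(t)$ and
\begin{equation}\label{eq:B}
\sum_v\ee^{\ii\theta v}a(t-v)=-2\ii\sin(\theta/2)B_\theta(t),\qquad B_\theta(t)=\ee^{\ii\theta t-\theta^2/8}+O(|\theta|^3).
\end{equation}
Let $\cS$ be the space of compactly supported $C^1$ functions on $\R$ which are piecewise polynomial of degree at most $2d$ with integer knots.

\begin{lemma}\label{lem:span}
The space $\cS$ has a basis consisting of the integer translates of finitely many functions $H_k=\cT\rho^{(k)}$. The coefficient of $H_k(\cdot-n)$ in $F\in\cS$ is a fixed linear function of $F(n+\cdot)|_{[0,1]}$.
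\end{lemma}

\begin{proof}
The difference $b(t-v)-b(t-v-L)$ is a linear combination of translates of $a$. If $L_1,\dots,L_d$ are large and far apart, then $\prod_l(b(t-v_l)-b(t-v_l-L_l))=\prod_lb(t-v_l)$. So all products of $d$ translates $b_k=b(\cdot-k)$ lie in the range of $\cT$.

The products $b_0b_1^{d-1}$ and $b_0^2b_1^{d-2}$ are supported in $[-1,1]$, and their combinations attain any value and derivative at $0$. The products containing $b_0b_2$ are supported in $[0,1]$. There they span all multiples of $t^2(1-t)^2$ of degree at most $2d$. These functions give the basis.
\end{proof}

The next lemma is where $d\ge4$ is needed. It is a discrete relative of Misiewicz's theorem \cite{Mi} that, for $d\ge3$, every continuous positive definite function of the maximum norm is constant.

\begin{lemma}\label{lem:null}
For $d\ge4$ there is a positive $\rho_0$ with $\cT\rho_0=0$.
\end{lemma}

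\begin{proof}
Suppose not. By Hahn--Banach and symmetrization, there is a probability measure on $(\R/2\pi\Z)^d$ which annihilates $\hat\rho$ for all $\rho\in\ker\cT$. This kernel has countable dimension and is invariant under the shift by $(1,\dots,1)$. Disintegrating with respect to $\sum\theta_l$, we obtain such a measure $\mu$ on a single set $\Omega=\{\sum\theta_l=\omega\}$.

The functional $\Lambda(\cT\rho)=\int\hat\rho\,d\mu$ on $\cS$ satisfies $\Lambda(F(\cdot-1))=\ee^{-\ii\omega}\Lambda(F)$. By Lemma~\ref{lem:span}, $\Lambda(F)=\Lambda_0(\sum_n\ee^{\ii\omega n}F(\cdot-n))$ for a linear functional $\Lambda_0$ of the restriction to $[0,1]$. The Fourier coefficients $\Lambda(\prod_la(t-v_l))$ of $\mu$ vanish unless all $|v_l-v_k|\le3$. So $\mu$ has a density $D\ge0$ on $\Omega$, which is a trigonometric polynomial of degree at most $3$ in each of $\theta_1,\dots,\theta_{d-1}$. Summing its Fourier series with \eqref{eq:B} gives
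\[
D(\theta)=P(\theta)\prod_l\big(-2\ii\sin(\theta_l/2)\big),\qquad P(\theta)=\Lambda_0\Big(\prod_lB_{\theta_l}\Big).
\]
Since $D\ge0$, it vanishes to second order on $\theta_l=0$. Hence $P=0$ there. By \eqref{eq:B},
\[
B_{\theta_1}B_{\theta_2}=\ee^{\theta_1\theta_2/4}B_{\theta_1+\theta_2}B_0+O(|\theta_1|^3+|\theta_2|^3).
\]
Thus $P$ vanishes to third order, and $D$ to fifth order, wherever two of the $\theta_l$ vanish.

Write $D=\theta_1^2D_2(\theta_2,\dots,\theta_{d-1})+O(|\theta_1|^3)$. Then $D_2\ge0$ vanishes to third, hence to fourth, order at $\theta_2=0$ and at $\theta_d=0$. As $d\ge4$, these are two different values of $\theta_2$ for generic $\theta_3,\dots,\theta_{d-1}$. A trigonometric polynomial of degree $3$ with eight zeros is zero, so $D_2=0$. Hence $D$ vanishes to fourth order at $\theta_1=0$, and likewise at $\theta_d=0$. The same count gives $D=0$, a contradiction.
\end{proof}

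For $h:\{0,\dots,q-1\}\to\mathbb C$ with sum zero, put
\[
g_h(t)=\iint_{[0,q)^2}h(\lfloor x\rfloor)\overline{h(\lfloor y\rfloor)}\,\one[x-y\le t]\,dx\,dy .
\]
This function vanishes for $|t|\ge q$. It equals $a$ for $h=\one_{\{0\}}-\one_{\{1\}}$. If $h$ is the first difference of $\ee^{\ii\theta\beta}\one[0\le\beta\le q-2]$, then $g_h(t)=\sum_v(q-1-|v|)_+\ee^{\ii\theta v}a(t-v)$.

Let $\rho$ be positive. For large $q$, the sequence $\rho^*(v)=\rho(v)/\prod_l(q-1-|v_l|)$ is positive too. Draw $\theta$ with density proportional to $\widehat{\rho^*}$, and form $h_l$ from $\theta_l$ as above. Then, for some $c>0$,
\begin{equation}\label{eq:real}
\E\prod_lg_{h_l}(t)=c\,\cT\rho(t),\qquad\E\prod_l\big(g_{h_l}(t)-g_{h_l}(-t)\big)=c\,\cG\rho(t).
\end{equation}

\begin{lemma}\label{lem:cell}
Let $d'\ge4$ be even and let $q$ be a large power of $2$. There are random functions $h_1,\dots,h_{d'}$ with sum zero and $|h_l|\le1/q$, a random sign $\sigma$, and $c>0$ such that for all $t$
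\[
\E\prod_lg_{h_l}(t)=0,\qquad\sum_{n\in\Z}\E\Big[\sigma\prod_lg_{h_l}(t-nq)\Big]=c .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:real} for $\rho_0$ in dimension $d'$. The function $F=\sum_{-q/2<k\le q/2}b(\cdot-k)$ is even, and $\sum_nF(t-nq)=1$. By Lemma~\ref{lem:span}, $F=\cT\rho_1$ for an even $\rho_1$ supported in $|v_l|\le q/2+O(1)$. Choose $\sigma$ so that $\E[\sigma\mid\theta]$ is a small positive multiple of $\widehat{\rho_1^*}/\widehat{\rho_0^*}$. Finally rescale the $h_l$.
\end{proof}

\begin{lemma}\label{lem:gain}
For every $w$ there is a $w_0$ such that the following holds. For every $\varepsilon>0$ there are a power of two $\delta<1$, a constant $C$ and a finite set of positive sequences with this property. If $\varphi$ is $w$-regular, vanishes for $t\ge2^w$ and satisfies $|\varphi(t)|\le2^wt^d$, then for some $\rho$ in the convex hull of the set,
\[
\varphi(t)-\cG\rho(t/\delta)
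\]
is $w_0$-regular, vanishes for $t\ge1$, and is at most $\min(\varepsilon t^{1/3},Ct^d)$ in absolute value.
\end{lemma}

\begin{proof}
Cut $\varphi$ so close to $0$ that the left part satisfies the bounds with $\varepsilon/2$. The right parts form a bounded subset of a finite-dimensional space, so they lie in the convex hull of finitely many functions. It therefore suffices to treat one $\varphi$ with compact support in $(0,\infty)$, for all small $\delta$. Extend it to $\R$ with parity $(-1)^d$, and put $X=\delta^{-1/2}$.

\emph{Step 1: a positive mixture of products of sines.} Choose $\xi_0>0$ so small that $\varsigma(t)=\int_{\xi_0}^{2\xi_0}\sin(\xi t)\,d\xi$ has no zero on the support of $\varphi$. Write $\varphi/\varsigma^{d-3}=\int_0^\infty c(\omega)\sin(\omega t)\,d\omega$. Then $c(\omega)\ll(1+\omega)^{-3}$. Let $\xi_1,\xi_2$ be independent, with a fixed smooth density rescaled to $[X,2X]$. For $\omega\le X$ put $\xi_3=\xi_1+\xi_2\mp\omega$, where $\pm$ is the sign of $c(\omega)$. The product formula for sines gives
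\[
4\,\E\big[\sin(\xi_1t)\sin(\xi_2t)\sin(\xi_3t)\big]=\pm\sin(\omega t)+\Im\big(\ee^{\mp\ii\omega t}\Phi(Xt)\big)
\]
with a fixed Schwartz function $\Phi$. Integrate against $|c(\omega)|\,d\omega$ and multiply by $\varsigma^{d-3}$. Note that $\Phi(Xt)\varsigma(t)=X^{-1}\cdot Xt\Phi(Xt)\cdot\varsigma(t)/t$. We obtain a function $m\ge0$ on $(0,5X]^d$ with $\int m\ll1$ such that
\[
\varphi(t)-\int m(\xi)\prod_l\sin(\xi_lt)\,d\xi
\]
is the Fourier transform of a measure of total variation $O(1/X)$.

\emph{Step 2: discretization.} Let $\|F\|$ be the supremum over $t\in[0,1]$ of the total variation of the measure on the circle with Fourier coefficients $F(t+n)$. If $\rho$ is even in each variable, then \eqref{eq:B} gives
\[
\cG\rho(t)=(4/\pi)^d\int_{(0,\pi)^d}\hat\rho(\theta)\prod_l\sin(\theta_l/2)\Im B_{\theta_l}(t)\,d\theta .
\]
The functions $\hat\rho\prod_l\sin(\theta_l/2)$ with such positive $\rho$ are dense among the nonnegative functions in $L^1$. For $\theta=\delta\xi=O(1/X)$ we have $\|\prod_l\Im B_{\theta_l}-\prod_l\sin(\theta_l\,\cdot)\|\ll1/X$. Hence there is a positive $\rho_1$ such that $F=\varphi(\delta\,\cdot)-\cG\rho_1\in\cS$ satisfies $\|F\|\ll1/X$.

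\emph{Step 3: exact correction.} By Lemma~\ref{lem:span}, $F=\sum_{k,n}\beta_k(n)H_k(\cdot-n)$ with $\|\hat\beta_k\|_{L^1}\ll1/X$. Let $*$ denote convolution along $(1,\dots,1)$, and let $\rho'$ be the even part of $\sum_k\beta_k*\rho^{(k)}$. By parity, $\cT\rho'=F$. Choose an even, finitely supported $\beta_0$ such that $\hat\beta_0$ exceeds a large multiple of $\sum_k|\hat\beta_k|$ and $\|\hat\beta_0\|_{L^1}\ll1/X$. Then $\rho_2=\frac12(\rho'+\beta_0*\rho_0)$ is positive, is $O(1/X)$, and is supported within a bounded distance of the diagonal. Hence $\cG\rho_2=2\cT\rho_2=F$ for $t\ge C_d$.

Put $\rho=\rho_1+\rho_2$. The spline $\varphi(\delta t)-\cG\rho(t)$ vanishes for $t\ge C_d$, is $O(\delta^{1/2})$, and on $[0,1]$ is a polynomial divisible by $t^d$. So it is $O(\delta^{1/2}t^d)$. After rescaling, the remainder is $O(\delta^{1/2-d}t^d)$ and is supported in $t\le C_d\delta$. This is $O(\delta^{1/6}t^{1/3})$, and the regularity does not depend on $\delta$.
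\end{proof}

\subsection{Woven sequences}
All our streams are built from the following construction.

\medskip
\textit{Let $q_1=2^{e_1}>d$, $q=2^{e_2}>d$, $e=e_1+e_2$, $Q=2^e$ and $A=q_1^\alpha$. Identify the elements of $\F_{q_1}$ and $\F_q$ additively with bit strings. To an index $\nu\in\N_0$ attach a \emph{label} $u\in\F_{q_1}[z]$ and a polynomial $f\in\F_q[z]$, as follows. The lowest $\alpha e_1$ bits of $\nu$ form the first $\alpha$ coefficients of $u$. In each further group of $e$ bits, a fixed \emph{pattern} assigns $e_1$ \emph{label bits} to the next coefficient of $u$ and $e_2$ \emph{free bits} to the next coefficient of $f$. The time of $\nu$ is $\lfloor\nu/A\rfloor$.}

\textit{In both fields fix distinct nonzero $z_1,\dots,z_d$, and expand $u=\sum_{j\ge1}u^{l,j}(z-z_l)^{j-1}$, and likewise $f$. The $l$-th coordinate of the point has the digits}
\[
\pi(u^{l,1}),\ \tau(f^{l,1}),\ \pi(u^{l,2}),\ \tau(f^{l,2}),\ \dots
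\]
\textit{in the alternating bases $q_1,q,q_1,q,\dots$. The permutations $\pi$ depend on $l$ and on the preceding digits. The permutations $\tau$ depend on these data and also on $u$.}

\medskip
The $j$-th pair of digits has \emph{level} $j$. A \emph{$j$-cell} is an interval of length $qQ^{-j}$ determined by the digits before $\tau(f^{l,j})$. We put $\Pi=\prod_l(z-z_l)$, and for two points we write $\bar u=u-u'$ and $\bar f=f-f'$. Bits are numbered as bits of the time.

For any permutations, a $Q$-adic box with sides $Q^{-j_l}$ prescribes $u$, and then $f$, modulo $\prod_l(z-z_l)^{j_l}$. So woven sequences are balanced. Expansions ending in maximal digits will have probability zero.

We may give $\nu$ the time $\lfloor2^{o'}\nu/A\rfloor$ instead, where $2^{o'}\le A$. We may also put a copy of the sequence, shrunk by $2^{-o}$, into each dyadic cube of side $2^{-o}$. This \emph{$(o,o')$-rescaling} preserves balance, multiplies the rate by $2^{do-o'}$, and turns the profile into $2^{do-2o'}E_{i-o'}(2^or)$. Up to tame terms, the coefficient of $S$ is multiplied by the same factor as the rate.

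A woven sequence is \emph{plain} if all permutations are independent, the $\tau$ are uniform, and the $\pi$ are uniform in a transitive group. This is the symmetric group unless we say otherwise. Then the coordinates of two points are independent. In each coordinate the pair is a finite mixture of uniform distributions on products of two sibling intervals. Points with different labels have independent uniform $\tau$-digits. See \cite{WLD} for such pair distributions in scrambled nets.

\begin{lemma}\label{lem:plain}
A plain woven sequence has profile $-AS+T$, where $T/A^2$ is tame. Let $4^iD_i(\bm x,\bm y)$ be the mean density of the pairs with times less than $2^i$. Then $D_i\ll A^2$. If $e_1=e_2$ and the group is symmetric, then also
\begin{equation}\label{eq:D}
\int_{\|\bm x-\bm y\|_\infty\le r}|D_i-A^2|\ll A2^{-i}s^{d/2},\qquad s=2^{i/d}r .
\end{equation}
Both bounds also hold if only pairs with different labels are counted. The constants do not depend on $\alpha$.
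\end{lemma}

\begin{proof}
Regularity follows from the description as a mixture. Suppose $Q^{-k}\le r$ and $dek\le i$. Then all $Q$-adic cubes of side $Q^{-k}$ receive equally many points. In each coordinate, two points either share an interval of length $Q^{-k}$, or are independent and uniform in two such intervals. So $\E Z(2^i,r)=A^24^i(2r)^d-A2^i$, and $T_i$ vanishes for large $s$.

For times less than $2^i$, the differences $\bar u$ and $\bar f$ range over subspaces $\mathcal U$ and $\mathcal V$. Consider the pairs which agree in given initial digits, $k_1$ of them $\pi$-digits and $k_2$ of them $\tau$-digits. Their expected number, divided by $A^24^iq_1^{-k_1}q^{-k_2}$, is
\[
\Big(1-\frac{q_1^{k_1}}{|\mathcal U|}\Big)_++\frac{q_1^{k_1}}{|\mathcal U|}\Big(1-\frac{q^{k_2}}{|\mathcal V|}\Big)_+=1+O\Big(\min\Big(1,\frac{q_1^{k_1}}{|\mathcal U|}\Big)\Big).
\]
The first term counts different labels, and the estimate uses $k_1\le k_2+d$. This gives $D_i\ll A^2$.

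For the symmetric group, $D_i$ depends only on the positions of the first differing digits. Let these have levels $j_l$. For $e_1=e_2$ we have $|\mathcal U|\asymp A2^{i/2}$, so inclusion--exclusion gives $|D_i-A^2|\ll A2^{-i/2}\prod_lQ^{j_l/2}$. Since $\sum_jQ^{j/2}\min(r,Q^{-j})\ll r^{1/2}$, we obtain \eqref{eq:D}.
\end{proof}

We now bias the permutations $\tau$ of one label. Fix levels $j_1,\dots,j_d$ and an integer $0\le m<J=\sum_lj_l$. Let $L(f)$ be the coefficient of $z^{J-1}$ in the remainder of $z^{J-1-m}f$ modulo $\prod_l(z-z_l)^{j_l}$. Then
\[
L(f)=f_m\qquad\text{if }\deg f\le m .
\]
By partial fractions, $L=\sum_lL_l$, where $L_l(f)$ is a linear combination of $f^{l,1},\dots,f^{l,j_l}$ with nonzero last coefficient. Let $\eta$ be a nontrivial additive character of $\F_q$, and put $W=\eta\circ L$. Let $U_l$ be real functions which are constant on the $Q$-adic intervals of length $Q^{-j_l}$, have mean zero on every $j_l$-cell, and satisfy $|U_l|\le1/q$. Put $U(\bm x)=\prod_lU_l(x_l)$.

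\medskip
\textit{To apply the \emph{twist} with these data, draw signs $\epsilon_l$ uniformly subject to $\prod_l\epsilon_l=1$. For each $l$ and each $j_l$-cell $C$, independently draw a permutation $\tau$ with density}
\[
1+\epsilon_l(1-1/q)\sum_{y\in\F_q}\eta(y)U_l(C,\tau(y)),
\]
\textit{and use $\tau(L_l(f))$ as the next digit. Here $U_l(C,\beta)$ is the value on the $\beta$-th subinterval of $C$.}

\medskip
This is still a woven sequence, as long as different twists of one label use different levels in each coordinate. The data of the twists will be drawn in independent \emph{packets}. A packet supplies at most one twist to each label, and we put $U=0$ if it supplies none. Its law is invariant under changing the sign of all $U_1$.

Typically $U_l(C,\beta)=\Re(\ee^{\ii\phi_{l,C}}h_l(\beta))$ for $l\le d'$, all at one level $j$. The phases are \emph{independent} if all $\phi_{l,C}$ are independent and uniform. They are \emph{coherent} if $\phi_{l,C}=\phi_l+\theta_lC$. Here the cells are numbered modulo $Q^j/q$, the $\phi_l$ are independent and uniform, and the $\theta_l$ are uniform multiples of $2\pi qQ^{-j}$ subject to $\sum_l\theta_l\equiv0$.

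\begin{lemma}\label{lem:twist}
\textup{(a)} Two points with different labels have density $\prod(1+K)$ with respect to their plain law. The product runs over the packets, and $K=\E[W(f)W'(f')U(\bm x)U'(\bm y)]$.

\textup{(b)} For coherent phases and fixed $h_l$ we have $\E\prod_{l\le d'}U_l(x_l)U_l(y_l)=\kappa^{\rm near}+\kappa^{\rm far}$. The near part is supported where the cells agree for all $l\le d'$. The far part is supported where they differ by $(\pm n,\dots,\pm n)$ with $n\ge1$. Put $t=Q^jr$. On each pair of products of cells, the integral of $\kappa^{\rm far}$ over distances at most $r$ is a fixed multiple of $\Re\prod_lg_{h_l}(t-nq)$. In total, the two parts have the integrals
\begin{equation}\label{eq:nf}
(2qQ^j)^{-d'}\prod_l\big(g_{h_l}(t)-g_{h_l}(-t)\big),\qquad2(2qQ^j)^{-d'}\sum_{n\ge1}\Re\prod_lg_{h_l}(t-nq).
\end{equation}
For independent phases only the near part occurs.

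\textup{(c)} For a single label, a coordinate in which $U_l$ has independent centred restrictions to the cells keeps its plain law. If this holds for $l>d'$ and the phases for $l\le d'$ are coherent, then two points with this label receive the factor $1+\E[\eta(\sum_{l\le d'}L_l(\bar f))\kappa^{\rm far}]$.
\end{lemma}

For infinitely many packets, the products describe the law of any finite number of digits.

\begin{proof}
As $\eta$ and $U_l(C,\cdot)$ have sum zero,
\[
\mathbb P(\tau(y)=\beta)=\big(1+\epsilon_l\eta(y)U_l(C,\beta)\big)/q .
\]
Averaging the product over the $\epsilon_l$ gives the factor $1+W(f)U(\bm x)$ for one point. Different labels are conditionally independent, and the linear terms have mean zero. This proves (a).

Averaging over $\phi_l$ leaves $\frac12\Re(\ee^{\ii\theta_lv_l}h_l(\beta)\overline{h_l(\beta')})$, where $v_l$ is the difference of the cells. A term $\exp(\ii\sum_l\pm\theta_lv_l)$ has mean zero unless all $\pm v_l$ are equal. Integrating the surviving terms gives (b).

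For (c), the density of $\tau$ is affine in $U_l$, which gives the first claim. If the two points share a cell in a coordinate $l\le d'$, averaging over $\phi_l$ restores the plain law there. Otherwise it gives the factor $1+\eta(L_l(\bar f))\frac12\Re(\dots)$. Any $d'-1$ of the $\theta_l$ are independent, so only the empty and the full product survive.
\end{proof}

We shall use two consequences repeatedly. Consider a term in the expansion of the density, and let $j$ be its largest level in the first $d'$ coordinates. All other factors are constant on $j$-cells in these coordinates. So is the plain density, if the cells are distinct. Hence:
\begin{itemize}
\item[(F)] If $\E\prod_lg_{h_l}=0$, with any weights occurring in $K$ included in the expectation, then the far part of level $j$ contributes nothing to the pair count.
\item[(N)] The near part of level $j$ contributes nothing for $r\ge qQ^{-j}$, because it has mean zero. If $d'=d$, its contribution is $e$-regular, by the description of the plain law as a mixture.
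\end{itemize}

\subsection{Application to large distances}
\begin{proof}[Proof of Proposition~\ref{prop:far} for even $d$]
Take $q$ from Lemma~\ref{lem:cell} with $d'=d$. Let $e_1=e_2$, with the label bits lowest in each group. For every $j$, one packet gives the same twist data to all labels. These are the levels $(j,\dots,j)$, $m=dj-1$, coherent phases, and $h_l,\sigma$ from Lemma~\ref{lem:cell}. The character reads the highest bit if $\sigma=1$, and the second highest bit if $\sigma=-1$. In $f_m$ these are the bits $i_j=dej-1$ and $i_j-1$.

Formula \eqref{eq:Ei} applies. Add the packets one level at a time, and consider the change in $E_i$ caused by level $j$. Adding $cz^{d-1}\Pi^{j-1}$ to $\bar f$ multiplies $W(\bar f)$ by $\eta(c)$ and leaves the other factors in this change unaltered. So the change is zero if $i>i_j$. If $i=i_j$, only $\sigma=1$ contributes, with $W(\bar f)=1$. If $i<i_j$, then $W(\bar f)=1$ for both signs, and the far part vanishes by (F).

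The first $2^{i_j}$ times put equally many points into all products of $j$-cells. By \eqref{eq:nf} and Lemma~\ref{lem:cell}, the far part for $i=i_j$ equals $cA^22^{-i}$ when $r\ge qQ^{-j}$, with $c>0$ independent of $A$. It differs from $cA^2S_i$ by a tame term.

A near part requires $\Pi^j\mid\bar u\ne0$, and so $i\le i_j\le i+O(\alpha+1)$. All factors of levels $j'$ with $i_{j'}<i$ disappear on averaging over $\bar f$. Hence the near parts are $O_\alpha(r^d)$, and they are tame by (N). For each $i$ only finitely many levels contribute. Since the later levels move the points arbitrarily little, we may pass to the limit.

Now take the $(0,o')$-rescalings for $1\le o'\le de$, with enough independent copies that each has the same total rate $R_*$. Every large $i$ equals $i_j+o'$ exactly once. The union has rate $R_1=deR_*$ and profile $(cAR_*-R_1)S$ plus a tame term. Fix $A$ with $cA\ge2de$. Smaller values of $M$ are obtained by scaling down $h_1$.
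\end{proof}

For odd $d$ we use coherent phases in $d'=d-1$ coordinates. The last coordinate selects a range of distances.

\begin{proof}[Proof of Proposition~\ref{prop:far} for odd $d$]
Take $q$ from Lemma~\ref{lem:cell}. Let $\chi$ be a $C^1$ quadratic spline with knots in $4\Z$, which is $0$ for $t\le20q$ and $1$ for large $t$, and has $\int_0^\infty(1-\chi)=0$. Then $\psi(t)=\chi(2t)-\chi(t)$ has integral zero, so it is a finite combination of functions $a(t/2-v)$. Let $a_2=g_h$ for $h=\one_{\{0\}}-\one_{\{2\}}$. Since $4a(t/2)=a_2(t-1)+2a_2(t)+a_2(t+1)$, we have a finite sum
\[
\psi(t)=\sum_{v\ge4q}c_va_2(t-v).
\]

\emph{The construction.} Let $e_1$ be large and $\alpha=2$. Let the $\pi$ be uniform among the permutations which preserve the partition into even and odd digits. Fix $i_0>de$. Choose a pattern in which bit $i_0$ and the top three bits of each group are label bits.

There is one packet for each pair $(k,m)$ such that $m+1=d'j+k$ with an integer $j$, and $i\le\mu\le2i$, where $i=dek+i_0$ and $\mu=em-2$. Note that $j>k$. The twists have levels $(j,\dots,j,k)$ and this $m$. Define
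\[
\gamma_\mu(n)=\begin{cases}n_i+\frac12\one[\mu>i],&2^\mu\le n<2^{\mu+1},\\-\frac12,&2^{\mu+1}\le n<2^{\mu+2},\end{cases}
\]
and $\gamma_\mu=0$ elsewhere. Then
\begin{equation}\label{eq:gamma}
\sum_n\gamma_\mu(n)=0,\qquad\sum_{\mu\ge i}\gamma_\mu(n)=n_i .
\end{equation}
Let $n(u)$ be the time of $(u,0)$. Call $u$ a \emph{reference} if $2^{\mu-1}\le n(u)<2^\mu$, and a \emph{signal} if $2^\mu\le n(u)<2^{\mu+2}$. These labels have degree $m+1$. They receive a twist if the parity of $u^{d,k+1}$ equals a random bit of the packet.

In the first $d'$ coordinates all of them use the same functions, with coherent phases and $h_l$ from Lemma~\ref{lem:cell}. For the last coordinate draw $v$ with probability proportional to $|c_v|$. Choose $\beta$ so that $\beta,\beta+2$ lie in one cell, as do $\beta+v,\beta+v+2$. References use $U_d(C,\cdot)=\pm(\one_{\{\beta\}}-\one_{\{\beta+2\}})/(2q)$, with independent signs for the $k$-cells $C$. A signal $u$ uses
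\[
\sigma\operatorname{sgn}(c_v)\,\gamma_\mu(n(u))\,U_d(x-vQ^{-k}).
\]
Each label draws its own character, uniformly subject to $\eta(y_0)=-1$. Here $y_0$ is the digit $1$ for references and the digit $2$ for signals. So $\E W(f)=\one[f_m=0]-\one[f_m=y_0]$ if $\deg f\le m$.

Finally, for each label $u$ of degree $m+1$ draw a uniform $\xi_u\in\F_q$. If $\deg f>m$, compute the point from $f+\xi_uz^m$ instead of $f$. This permutes the dyadic blocks of each size, so it preserves balance and the plain profile. It gives $W$ mean zero when $\deg f>m$.

\emph{Terms which vanish.} For equal labels, all correction terms vanish by Lemma~\ref{lem:twist}(c) and (F).

Next take two different references, or two different signals. In any term of the expansion, consider the packet with the largest $j$. By (F) and (N), only its near part with $r<qQ^{-j}$ remains. There the points share their cells in all $d$ coordinates. Thus $\bar u$ is divisible by $(z-z_d)^k\prod_{l<d}(z-z_l)^j$, which has degree $m+1\ge\deg\bar u$. So $u^{d,k+1}\ne u'^{\,d,k+1}$, and these digits have the same parity. In the last coordinate, either the $\tau$-digits of level $k$ differ by $2$, or they agree and the next digits differ by at least $2$. The distance is therefore at least $qQ^{-k-1}>r$, and the term vanishes.

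For a reference and a signal, the factor $K$ of the packet $(k,m)$ is supported where $3qQ^{-k}\le\|x_d-y_d\|\le CQ^{-k}$. Here $C$ does not depend on $e_1$. For large $e_1$ these supports are disjoint, so only linear terms remain. Their near parts vanish by (N).

\emph{The main term.} The far part contributes only from pairs that lie in different $k$-cells in every coordinate. There the plain density depends only on $\bar u\bmod\Pi^k$ and has average $1$. On a dyadic block of $2^{i-1}$ times, $u$ is equidistributed modulo $\Pi^{k+1}$, while $\gamma_\mu(n(u))$ and $\E W$ are constant. When one point runs over such a block, we may therefore use Lebesgue measure, with a factor $\frac14$ for the parities.

The weights $\E W$ are nonzero on four successive time intervals. They belong to the references with $f_m=0$, the signals with $f_m=0$, the references with $f_m=1$, and the signals with $f_m=2$. At most one of these intervals is cut by $N$, so in each pair of intervals one point runs over complete blocks. By \eqref{eq:gamma} the total is zero once $N\ge2^{\mu+2}$. By \eqref{eq:nf} and Lemma~\ref{lem:cell}, the packet adds to $\E Z(N,r)$ the amount
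\[
c\,A^22^{\mu}Q^{-d'j-k}\,\psi(Q^kr)\sum_{n<N}\gamma_\mu(n)=c'q_1A\,\psi(Q^kr)\sum_{n<N}\gamma_\mu(n),
\]
where $c,c'>0$ do not depend on $e_1$.

Take the $(o,o')$-rescalings for $0\le o<e$ and $-d'e<o'\le0$, with $i_0=i_*+do-o'$ and $i_*=de+1$. Use independent copies to give each of them the same total rate $R_*$. The pairs $(ek+o,\mu+o')$ then cover each relevant pair of integers once. The restriction $\mu\le2i$ has no effect in the regime \eqref{eq:regime}. By \eqref{eq:gamma}, the total gain is
\[
c'q_1R_*\sum_{n<N}\sum_{k}n_{dk+i_*}\,\psi(2^kr).
\]
By \eqref{eq:profile} this corresponds to the profile $\frac12c'q_1R_*2^{-i}\chi(2^{\lceil(i-i_*)/d\rceil}r)$, which is $\frac12c'q_1R_*S_i$ plus a tame term. The rate is $R_1=d'e^2R_*$, and $q_1/e^2\to\infty$ with $e_1$. Choose $e_1$ large, and scale down the signals to obtain the given $M$. Lemma~\ref{lem:plain} supplies the rest of the profile.
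\end{proof}

\subsection{Application to intermediate distances}
\begin{proof}[Proof of Proposition~\ref{prop:mid}]
Apply Lemma~\ref{lem:gain}, with $w+d+1$ and a small $\varepsilon'$, to
\[
\varphi_i(t)=2^i(T_i-T_{i+1})(2^{-\lfloor i/d\rfloor}t).
\]
This gives $\delta$, positive sequences $\rho_i$, and remainders $\varphi_i^\circ$. Choose $q$ so large that \eqref{eq:real} is available on the whole convex hull. Let $e_1=e_2$, with the label bits lowest, and let $A\asymp R^{2/3}$.

For each $1\le o'\le de$ take an independent woven sequence, $(o,o')$-rescaled with $2^{-o}=\delta2^{-\lfloor(o'-1)/d\rfloor}$. The total rate is $R_2\ll A$. For every $j$, one packet gives the same twist data to all labels. These are the levels $(j,\dots,j)$, $m=dj-1$, independent phases, and the character reading the highest bit. After rescaling this is the bit $i'=dej-1+o'$. Take the $h_l$ from \eqref{eq:real} for $\rho_{i'}$. By \eqref{eq:nf} we can scale them so that, with $A^2$ in place of $D_i$ and $W(\bar f)=1$, the packet contributes
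\[
R2^{-i'}\cG\rho_{i'}(2^{\lfloor i'/d\rfloor}r/\delta)=R(T_{i'}-T_{i'+1})(r)-R2^{-i'}\varphi^\circ_{i'}(2^{\lfloor i'/d\rfloor}r)
\]
to the rescaled profile. Then $K\ll R/A^2$, so $|U_l|\le1/q$ for large $R$.

We compute $E_i$ from \eqref{eq:Ei}. Pairs with equal labels keep their plain law. For different labels, averaging over $\bar f$ removes all terms that contain a packet with $i'<i$. In the other terms $W(\bar f)=1$. A packet also needs $\Pi^j\mid\bar u\ne0$, so only $i\le i'\le i+X$ occur, where $X\asymp\log R$.

The main terms add up to $RT_i-RT_{i+X+1}+T_i'$, where
\[
T_i'(r)=-R\sum_{i'=i}^{i+X}2^{-i'}\varphi^\circ_{i'}(2^{\lfloor i'/d\rfloor}r).
\]
This is at most $C_d\varepsilon'R2^{-i}s^{1/3}$ in absolute value, and it is $O(RXr^d)$. So $T'$ is $(w_0,\varepsilon)$-small if $\varepsilon'$ is small and $R$ is large.

The remaining terms are regular and vanish for large $s$, uniformly in $R$, by (N) and Lemma~\ref{lem:plain}. Each is $o(1)$-small:
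\begin{itemize}
\item The plain profile differs from $-R_2S_i$ by $O(\min(A^2r^d,A2^{-i}s^{d/2}))$.
\item Replacing $D_i$ by $A^2$ in the linear terms costs at most $XR/A^2$ times this bound, by \eqref{eq:D}.
\item Products of two or more packets contribute $O(A^2(XR/A^2)^2r^d)=o(R)r^d$.
\item The term $RT_{i+X+1}$ is $O(Rr^d)$ and is supported where $s\ll2^{-X/d}$.
\end{itemize}
Their sum is $T''$.
\end{proof}

\subsection{Application to small distances}
\begin{proof}[Proof of Proposition~\ref{prop:near}]
Fix $e_2$, and let $e=4de_2$ and $\alpha=0$. Take $R'$ woven sequences, called \emph{copies}, which share the permutations $\pi$. Each copy first applies its own independent Owen scrambling to the digits $u^{l,j}$. That is, it permutes each of them by a uniform permutation depending on $u^{l,1},\dots,u^{l,j-1}$. The free bits occupy $e_2$ cyclically consecutive positions, and the $e$ such patterns are distributed evenly among the copies. Without twists each copy is plain, and two points from different copies are independent and uniform. So the profile is $-R'S+R'T^*$.

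\emph{Decomposition.} Cut $T_i'$ at the points $Q^{-j}/8$ into pieces supported in $[Q^{-j-1}/8,Q^{-j}/4]$. Let $k$ be a large constant depending on $w$. By Lemma~\ref{lem:span} the pieces are $\cT\rho_{i,j}(Q^{j+k}r)$, where $\rho_{i,j}$ is supported in $[4,Q^k/2]^d$. Put $x=dej-i$. Only $x\ge-O(1)$ occurs, and
\begin{equation}\label{eq:budget}
R^{-2}Q^{dj}\sum_v|\rho_{i,j}(v)|\ll\varepsilon(w)\min\big(1,R^{-1}2^{x(1-1/(3d))}\big).
\end{equation}
We omit the pieces with $i<dej/2$, which have no effect in the regime \eqref{eq:regime}.

\emph{Coupling two labels.} Consider two different copies in whose pattern bit $i$ is free and bit $i-1$ is a label bit. Labels $u,u'$ from these copies form an \emph{$(i,j)$-candidate} if their highest differing bit is $i-1$ and, in each coordinate, their scrambled digits first differ at level $j+1$. We shall \emph{match} each candidate with a prescribed probability $p_{i,j}$, so that every label is matched at most once for each $j$.

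A matched pair receives its own packet, with levels $(j+k,\dots,j+k)$, $m=\lfloor i/e\rfloor$, and the character reading bit $i$. Draw $v$ with probability proportional to $|\rho_{i,j}(v)|$. Number the subintervals of length $Q^{-j-k}$ in each $Q$-adic interval $I$ of length $Q^{-j}$. Choose $\beta_l$ such that $\beta_l,\beta_l+1$ lie in one cell of the left half of $I$, and $\beta_l+v_l,\beta_l+v_l+1$ in one cell of the right half. On $I$ let
\[
U_l=\pm(\one_{\{\beta_l\}}-\one_{\{\beta_l+1\}})/q,
\]
with independent signs for all $l$ and $I$. The partner uses the translates of the $U_l$ by $v_lQ^{-j-k}$, the first of them multiplied by $\operatorname{sgn}\rho_{i,j}(v)$.

By Lemma~\ref{lem:twist}(c), each copy on its own remains plain. The kernel $\E[U(\bm x)U'(\bm y)]$ is supported on pairs which, in every coordinate, first differ in the $\pi$-digit of level $j+1$. Since $\pi$ is shared, this already forces the condition on the scrambled digits. So two points from these copies whose highest differing label bit is $i-1$ have the Lebesgue density
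\[
1+W(\bar f)\sum_jp_{i,j}\E[U(\bm x)U'(\bm y)],
\]
where $W$ is taken with the respective $j$. Among time differences below $2^{i'}$, there are no such pairs if $i'<i$. For $i'=i$ they make up one half, and $W(\bar f)=1$. For $i'>i$ their contributions cancel on flipping bit $i$. Thus only $E_i$ changes. By the definition of $a$, the change from level $j$ is
\[
c\,R^2p_{i,j}Q^{-dj}\,\frac{\cT\rho_{i,j}(Q^{j+k}r)}{\sum_v|\rho_{i,j}(v)|},\qquad c\asymp1 .
\]
We therefore obtain $T'$ with numbers $p_{i,j}$ that satisfy the bound in \eqref{eq:budget}.

\emph{The matching.} Propose all candidates independently, with probabilities $2p_{i,j}$. Fix a candidate. Condition on the scramblings of its two copies up to level $j+1$, and on those of all copies up to level $\lfloor j/2\rfloor$. In any third copy, the expected number of $(i,j)$-candidates containing $u$ or $u'$ is
\[
\ll q_1^{\lceil i/e\rceil-dj}\ll2^{-x(1-1/(4d))}.
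\]
In the two given copies there are $O(1)$ such candidates for all $i$ together. So the expected number of other proposals with this $j$ that contain $u$ or $u'$ is
\[
\ll\varepsilon(w)\Big(1+\sum_{x\ge-O(1)}2^{-x/(12d)}\Big).
\]
For small $\varepsilon(w)$, the conditional probability $P$ that there is no such proposal is at least $\frac12$. Accept a proposal without competitors with probability $1/(2P)$. Then each candidate is matched with conditional probability exactly $p_{i,j}$, independently of the deeper scramblings and of the $\pi$.
\end{proof}

\subsection{From expectations to a single sequence}
We use McDiarmid's inequality \cite{Mc}. If $Y$ is a function of independent variables, and changing the $k$-th of them changes $Y$ by at most $c_k$, then $\mathbb P(|Y-\E Y|\ge\lambda)\le2\exp(-2\lambda^2/\sum c_k^2)$.

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
The union consists of finitely many independent \emph{constituents}. Each is a rescaled woven sequence, or a family of copies from Proposition~\ref{prop:near}. Rescaling affects only constants, and we suppress it. By balance, every point has $O(1)$ neighbours within distance $O(r)$. Moreover, the close pairs which are separated by a dyadic grid of mesh $\Delta\gg r$ number $O(Nr/\Delta)$.

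\emph{The modification.} The \emph{level} of a packet is its least level. In Propositions~\ref{prop:far} and~\ref{prop:mid}, replace each packet of level $j$ by independent copies, one for each residue class of $u$ modulo $\Pi^{\lfloor j/2\rfloor}$. Balance is preserved.

Choose $k$ with $Q^{-k}\asymp r^{3/4}$. Two points in one $Q$-adic cube of side $Q^{-k}$ have $\Pi^k\mid\bar u$. So the joint law of their digits up to level $2k$ is unchanged. Since $Q^{-2k}=o(r)$, the new value of $\E Z(N,r)$ lies, up to $o(N)$, between the old values at $(1\pm\varepsilon)r$, for every $\varepsilon>0$. Hence the profile is still $0$.

\emph{Conditioning.} In each constituent put $\ell=\lfloor(\log_QN)/(8d)\rfloor$. Discard the points with $\deg u<\frac12\log_QN$. Within a constituent, also discard the pairs that lie in different cubes of side $Q^{-3\ell}$. The resulting count $Y$ satisfies $Y=Z(N,r)+o(N)$ for every realization. In the odd case of Proposition~\ref{prop:far}, all packets of the remaining labels have level greater than $\ell$, because $\mu\le2i$.

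Represent every random choice by an independent variable. Let $\cF$ be generated by the variables for the permutations, scramblings and packets of level at most $\ell$, including the matchings that produce these packets. We claim that $\E[Y\mid\cF]$ is constant.

Condition also on the $\xi_u$. A given cube of side $Q^{-\ell}$ contains exactly one point of a woven sequence for each choice of the coefficients of $u$ and $f$ of degree at least $d\ell$. These \emph{high coefficients} decide whether the point is retained and has time less than $N$. The later digits of a single point are uniform. So pairs from different constituents contribute a constant.

For two points of one woven sequence in the cube, the high coefficients determine $\bar u$, since it is a multiple of $\Pi^\ell$. If $\bar u=0$, they also determine $\bar f$. They further determine the values of $W$ and $\gamma_\mu$ in the packets of level greater than $\ell$. By Lemma~\ref{lem:twist}, the joint law of the later digits depends on nothing else.

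For two different copies in Proposition~\ref{prop:near}, the scrambled digits beyond level $\ell$ are independent and uniform. Only candidates with $j\ge3\ell$ and $i\ge dej/2$ affect $Y$. The conditions on their bits involve only high coefficients, and their matching probabilities given $\cF$ are still $p_{i,j}$. This proves the claim.

\emph{Concentration.} Fix $\cF$. Each remaining variable affects only labels which share their first $\lfloor\ell/2\rfloor$ digits in some coordinate, scrambled digits being meant in Proposition~\ref{prop:near}. For permutations and the $\xi_u$ this is clear, and for packets it follows from the modification. For matchings it holds because candidates, their competitors and their acceptance probabilities involve only labels with the same first $j\ge\ell/2$ scrambled digits.

Group the variables by this coordinate and these digits. A constituent has $O(q_1^{\ell/2})$ groups, and changing one group changes $Y$ by $O(Nq_1^{-\ell/2})$. By McDiarmid's inequality, $\mathbb P(|Y-\E Y|\ge\varepsilon N)\le2\exp(-N^c)$ for some $c>0$ and all large $N$. The Borel--Cantelli lemma completes the proof.
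\end{proof}

\section{Discussion and Further Research}\label{sec:disc}
Theorems~\ref{thm:neg} and~\ref{thm:pos} decide whether some $(t,d)$-sequence has Poissonian pair correlations in $\ell^p$ for all $d$ and $p$, except for $p=\infty$ with $d\in\{2,3\}$. Our method does not reach these two cases, because Lemma~\ref{lem:null} uses four coordinates. The plane may well behave differently. There the maximum norm is a rotated and rescaled $\ell^1$-norm, and so admits nonconstant positive definite functions.

The quality parameter in Theorem~\ref{thm:pos} is very large, and we have not estimated it. It would be interesting to know whether a $(0,d)$-sequence can have Poissonian pair correlations in the maximum norm, and whether examples exist in every base. Finally, our proof is probabilistic, and it gives no explicit example.

\begin{thebibliography}{99}
\bibitem{ALP} C. Aistleitner, T. Lachmann, F. Pausinger, Pair correlations and equidistribution, J. Number Theory 182 (2018), 206--220.
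\bibitem{Fa} H. Faure, Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$), Acta Arith. 41 (1982), 337--351.
\bibitem{GUWW} M. Gnewuch, M. Ullrich, C. Wei\ss, M. Wnuk, Multi-dimensional dependent random variables and Poissonian pair correlation, arXiv:2612.30216.
\bibitem{GL} S. Grepstad, G. Larcher, On pair correlation and discrepancy, Arch. Math. 109 (2017), 143--149.
\bibitem{HKLSU} A. Hinrichs, L. Kaltenb\"ock, G. Larcher, W. Stockinger, M. Ullrich, On a multi-dimensional Poissonian pair correlation concept and uniform distribution, Monatsh. Math. 190 (2019), 333--352.
\bibitem{HK} R. Hofer, L. Kaltenb\"ock, Pair correlations of Niederreiter and Halton sequences are not Poissonian, arXiv:1908.11147.
\bibitem{LS} G. Larcher, W. Stockinger, Some negative results related to Poissonian pair correlation problems, arXiv:1803.05236.
\bibitem{Ma} J. Marklof, Pair correlation and equidistribution on manifolds, Monatsh. Math. 191 (2020), 279--294.
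\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in: Surveys in Combinatorics 1989, Cambridge University Press, 148--188.
\bibitem{Mi} J. K. Misiewicz, Positive definite norm dependent functions on $\ell^\infty$, Statist. Probab. Lett. 8 (1989), 255--260.
\bibitem{Ni} H. Niederreiter, Random Number Generation and Quasi-Monte Carlo Methods, SIAM, 1992.
\bibitem{Ow} A. B. Owen, Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences, in: Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing, Springer, 1995, 299--317.
\bibitem{Po} H. Porath, On low-discrepancy sequences and Poissonian pair correlation, arXiv:2609.21689.
\bibitem{SW} A. Schmiedt, C. Wei\ss, The pair correlation function of multi-dimensional low-discrepancy sequences with small stochastic error terms, arXiv:2211.09891.
\bibitem{St} S. Steinerberger, Poissonian pair correlation in higher dimensions, arXiv:1812.10458.
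\bibitem{TZZ} B. Tan, Z. Zhang, Q.-L. Zhou, Poissonian pair correlation and discrepancy rates, arXiv:2611.06041.
\bibitem{WLD} J. Wiart, C. Lemieux, G. Y. Dong, On the dependence structure and quality of scrambled $(t,m,s)$-nets, arXiv:1903.09877.
\end{thebibliography}
\end{document}
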